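\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Argmin}{Argmin}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
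\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Set}[2]{\{\,#1\,;\,#2\,\}}

\begin{document}

\title[Rate-independent systems without compactness]{Time-discretisation schemes and existence of solutions for rate-independent systems without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convergence proofs for time-discretisations of rate-independent systems with nonlinear constitutive laws usually need a compact embedding. In material models it is obtained by adding a gradient of the internal variable or by mollification. In this paper we remove this regularisation in two classical situations. For generalised standard materials with a smooth, uniformly convex energy density and a possibly nonconvex lower order term, we show that subsequences of discrete solutions converge strongly to BV-solutions. For the Armstrong--Frederick model of cyclic plasticity we prove the existence of quasistatic evolutions, without mollification and without rescaling time, provided that the saturation value of the back stress does not exceed the yield stress. The proofs combine a div-curl argument with a Gronwall estimate at each material point. Finally, we construct a uniformly convex rate-independent system in a Hilbert space that has no solution, so that the local structure of the models cannot be dispensed with.
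\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Many models for inelastic solids lead to an inclusion of the form
\begin{equation}\label{ris}
0\in\partial\cR(\dot z(t))+\D_z\cI(t,z(t)),\qquad z(0)=z_0,\quad t\in[0,T],
\end{equation}
for an internal variable $z$. Here $\cR$ is convex and positively one-homogeneous, and $\cI$ is the stored energy after minimisation with respect to the displacement, see \cite{HN75,MR15}. Solutions are constructed, and also computed, by time-discretisation. The a priori estimates give weak convergence of the discrete solutions, and the main task is to pass to the limit in $\D_z\cI$.

Three general ways of doing this are known. If $\cI$ is quadratic and convex, then \eqref{ris} is a monotone problem \cite{Mor77,Joh78}. If $\cI$ is uniformly convex and of class $C^3$ on a Hilbert space, then the discrete solutions form a Cauchy sequence \cite{MT04}. Otherwise one relies on compactness \cite{CV90,MR15}. This is in particular the case for nonconvex energies, where solutions may jump and one works with Balanced Viscosity solutions (BV-solutions) \cite{EM06,MRS16}. Knees \cite{Kne19} proved that local minimisation and penalised versions of it converge to BV-solutions, for semilinear systems whose energy space is compactly embedded into the space on which $\cR$ is continuous. The subsequent contributions \cite{Sie21,AM22,BRKM22} depend on a compact embedding as well.

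The usual engineering models fit into none of these classes. They contain no derivatives of $z$, so that the energy space is $L^2(\Omega)$, and an integral functional on $L^2(\Omega)$ is of class $C^2$ only if it is quadratic. The resulting existence problem for nonlinear hardening is discussed at length in \cite{Alb98}, and particular viscoplastic laws are treated in \cite{AC07}. For ferroelectrics and shape-memory alloys one adds a term containing $\nabla z$ to the energy \cite{MTi06,AMS08}, or one settles for measure-valued solutions \cite{KN14}.

The situation is similar for the model of Armstrong and Frederick \cite{AF66}, the basic model of cyclic metal plasticity. Its flow rule is neither associated nor monotone. The constitutive law at a single material point is well posed \cite{BK98}. For the boundary value problem, a priori estimates and generalised solutions are due to Che{\l}mi\'nski \cite{Che03}, and a Cosserat regularisation is studied in \cite{CNO14}. Francfort and Stefanelli \cite{FS13} obtained quasistatic evolutions in a rescaled time, after mollifying the dependence of the elastic domain on the back stress. To the best of our knowledge, existence for the unmodified models has remained open in both situations.

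We now describe the results.

\textbf{Generalised standard materials:} Section \ref{s:gsm} deals with energies whose principal part is $\int_\Omega W(x,e,z)\dd x$, where $e$ is for instance the strain and $W$ is smooth and uniformly convex, but not quadratic. A nonconvex lower order term may be added. We prove that the local minimisation scheme, its relaxed version and the vanishing viscosity scheme converge strongly, along subsequences, to parametrised BV-solutions (Theorem \ref{t:bv}). Without the lower order term, incremental global minimisation yields a Lipschitz continuous solution of \eqref{ris} (Theorem \ref{t:convex}). The space dimension is arbitrary, the coefficients are only measurable, and no smoothness of the yield surface is needed.

\textbf{The Armstrong--Frederick model:} In Section \ref{s:af} we analyse the implicit Euler scheme for a body with prescribed boundary displacement. Its limits solve the original model in the original time (Theorem \ref{t:af}). We need one condition on the material constants: the saturation value of the back stress must not exceed the yield stress. This means that the stress-free state never leaves the elastic domain. Without this condition our method fails (Remark \ref{r:sharp}) and existence remains open.

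\textbf{Nonexistence in the abstract setting:} In the convex case the energies of Section \ref{s:gsm} are uniformly convex and have a Lipschitz continuous derivative. One might expect that these two properties already imply existence. Theorem \ref{t:non} shows that they do not, even if $\cR$ is an equivalent norm.

Both convergence proofs rest on the same observation. Let $q$ be the weak limit of the approximations $q_n=(e_n,z_n)$, and let a bar denote weak limits of nonlinear expressions. The div-curl lemma \cite{Mur78} and the convexity of $\cR$ localise the energy balance, and formally
\[
\partial_t\big(\ol{W(q_n)}-W(q)\big)\le\big(\ol{\D W(q_n)}-\D W(q)\big)\cdot\dot q\le C\,|\dot q|\,\big(\ol{W(q_n)}-W(q)\big).
\]
A Gronwall estimate in $L^2(\Omega)$ would require $\dot q\in L^1(0,T;L^\infty(\Omega))$, which is not available. The above inequality, however, holds at almost every point $x$, and there $\dot q(\cdot,x)\in L^1(0,T)$ is enough. The use of an evolution inequality for a defect is borrowed from fluid mechanics \cite{Lio98,Mas13}, see also \cite{FD97}, and the second inequality is that of the relative energy method \cite{Daf79}. For the Armstrong--Frederick model the stored energy does not satisfy such an inequality, and we construct a substitute for it in Lemma \ref{l:storage}. Uniqueness is not addressed in this paper.

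Section \ref{s:ex} contains the counterexample and some material models to which Section \ref{s:gsm} applies.

\subsection{Basic assumptions and estimates}\label{ss:ass}

The following assumptions are in force throughout Section \ref{s:gsm}. Let $\Omega\subset\R^d$ be bounded and open. We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\Omega)$, and we identify Hilbert spaces with their duals. Let $\cZ=L^2(\Omega;\R^m)$, and let $\cU$ be a closed subspace of $L^2(\Omega;\R^l)$ with orthogonal projection $P$. We assume that
\begin{equation}\label{a:U}
\cU^\perp\ni\sigma\mapsto P(\phi\sigma)\quad\text{is compact for every }\phi\in C_c^\infty(\Omega).
\end{equation}
This holds for gradients, symmetrised gradients and solenoidal fields, see Section \ref{ss:appl}.

The density $W:\Omega\times\R^{l+m}\to\R$ is measurable in $x$ and of class $C^2$ in $q=(e,z)$, with $W(\cdot,0)\in L^1(\Omega)$ and $\D W(\cdot,0)\in L^2(\Omega)$. There are constants $0<\alpha\le L$ such that for almost all $x$
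\begin{equation}\label{a:W}
\alpha\,\mathrm{Id}\le\D^2W(x,\cdot)\le L\,\mathrm{Id},\qquad \D^2W(x,\cdot)\text{ is locally Lipschitz continuous}.
\end{equation}
The argument $x$ will be omitted. The dissipation potential is $\cR(v)=\int_\Omega R(x,v)\dd x$, where $R:\Omega\times\R^m\to[0,\infty]$ is a Borel function that is convex, lower semicontinuous and positively one-homogeneous in $v$, with $R(x,0)=0$. For $q\in\cU\times\cZ$ the energy is
\[
\cE(t,q)=\int_\Omega W(q)\dd x+\cF(q)-\langle\ell(t),q\rangle,\qquad \ell\in C^1([0,T];\cU\times\cZ).
\]
The lower order term $\cF\in C^1(\cU\times\cZ)$ is nonnegative, and $\D\cF$ is Lipschitz continuous and maps weakly convergent sequences to strongly convergent ones. In analogy with \cite[Lemma 1.1]{Kne19} we require that for some $\alpha_0,C>0$ and all $q_i=(e_i,z_i)\in\cU\times\cZ$
\begin{equation}\label{a:G}
\langle\D_q\cE(t,q_1)-\D_q\cE(t,q_2),q_1-q_2\rangle\ge\alpha_0\norm{q_1-q_2}^2-C\cR(z_1-z_2)\norm{z_1-z_2}.
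\end{equation}
For $\cF=0$ this follows from \eqref{a:W}, without the last term.

By \eqref{a:G}, $\cE(t,\cdot,z)$ is uniformly convex on $\cU$. Its minimiser $e(t,z)$ is therefore Lipschitz continuous in $(t,z)$. The reduced energy $\cI(t,z)=\cE(t,e(t,z),z)$ is of class $C^1$, and it is coercive and weakly sequentially lower semicontinuous in $z$. Its derivative $\D_z\cI(t,z)=\D_z\cE(t,e(t,z),z)$ is Lipschitz continuous, and
\begin{gather}
|\partial_t\cI(t,z)|\le C(\cI(t,z)+C),\label{e:power}\\
\langle\D_z\cI(t,z_1)-\D_z\cI(t,z_2),z_1-z_2\rangle\ge\alpha_0\norm{z_1-z_2}^2-C\cR(z_1-z_2)\norm{z_1-z_2}.\label{e:garding}
\end{gather}
Fix $z_0\in\cZ$. We use the possibly degenerate version of \cite[Definition 1.2]{Kne19}.

\begin{definition}\label{d:bv}
A pair $(\hat t,\hat z)\in W^{1,\infty}(0,S;\R\times\cZ)$ with $\hat t(0)=0$, $\hat t(S)=T$ and $\hat z(0)=z_0$ is a parametrised BV-solution if there is a measurable $\mu:[0,S]\to[0,\infty)$ such that almost everywhere
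\[
\hat t'\ge0,\qquad \hat t'+\norm{\hat z'}\le1,\qquad \mu\hat t'=0,\qquad 0\in\partial\cR(\hat z')+\mu\hat z'+\D_z\cI(\hat t,\hat z).
\]
\end{definition}

\section{Approximation schemes for generalised standard materials}\label{s:gsm}

\subsection{Strong convergence of approximate solutions}

The next proposition takes over the role of the compact embedding.

\begin{proposition}\label{p:closure}
Let $(t_n,z_n):[0,S]\to[0,T]\times\cZ$ be uniformly Lipschitz continuous with $(t_n,z_n)(0)=(0,z_0)$, and let $0\le\mu\in L^\infty(0,S)$. Assume that almost everywhere
\begin{equation}\label{e:approx}
\rho_n\in\partial\cR(z_n')+\mu z_n'+\D_z\cI(t_n,z_n),\qquad\text{where }\rho_n\to0\text{ in }L^1(0,S;\cZ).
\end{equation}
Then a subsequence converges in $C([0,S];\R\times\cZ)$, and its limit $(t,z)$ satisfies $0\in\partial\cR(z')+\mu z'+\D_z\cI(t,z)$ almost everywhere.
\end{proposition}

\begin{proof}
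Let $e_n=e(t_n,z_n)$ and $q_n=(e_n,z_n)$. The curves $q_n$ and $\D W(q_n)$ are uniformly Lipschitz continuous with values in $L^2(\Omega)$. Along a subsequence, $t_n\to t$ uniformly and, for every $s$,
\[
q_n(s)\wto q(s)=(e(s),z(s)),\qquad \D W(q_n(s))-\D W(q(s))\wto\Xi(s)\quad\text{in }L^2(\Omega).
\]
Moreover, $q_n'\wto q'$ weakly$*$ in $L^\infty(0,S;L^2(\Omega))$. By the assumptions on $\cF$ and dominated convergence, $g_n=(g_n^e,g_n^z):=\ell(t_n)-\D\cF(q_n)$ converges strongly in $L^2(0,S;\cU\times\cZ)$.

\emph{Step 1: Localisation.} Let $\phi\in C_c^\infty(\Omega;[0,1])$ or $\phi\equiv1$. We claim that for every $s$
\begin{equation}\label{e:loc}
\limsup_{n\to\infty}\int_0^s\!\!\int_\Omega\phi\,\D W(q_n)\cdot(q_n'-q')\dd x\dd r\le0.
\end{equation}
By the minimality of $e_n$, the field $\sigma_n=\D_eW(q_n)-g_n^e$ takes its values in $\cU^\perp$. It is bounded and Lipschitz continuous, uniformly in $n$. By \eqref{a:U} and the Arzel\`a--Ascoli theorem, $P(\phi\sigma_n)$ is precompact in $C([0,S];\cU)$. For $\phi\equiv1$ it vanishes. Since $e_n'-e'$ takes its values in $\cU$ and tends weakly to zero,
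\[
\int_0^s\langle\phi\,\D_eW(q_n),e_n'-e'\rangle\dd r=\int_0^s\langle P(\phi\sigma_n)+\phi g_n^e,e_n'-e'\rangle\dd r\to0.
\]
The inclusion \eqref{e:approx} means that for all $v\in\cZ$
\begin{equation}\label{e:vi}
\langle\D_zW(q_n)-g_n^z+\mu z_n'-\rho_n,z_n'-v\rangle\le\cR(v)-\cR(z_n').
\end{equation}
The choice $v=0$ shows that $\int_0^S\cR(z_n')\dd r$ is bounded, and hence $\int_0^S\cR(z')\dd r<\infty$. With $v=(1-\phi)z_n'+\phi z'$, the convexity of $R$ and the inequality $z_n'\cdot(z_n'-z')\ge z'\cdot(z_n'-z')$ give
\[
\langle\phi\,\D_zW(q_n),z_n'-z'\rangle\le\int_\Omega\phi\big(R(z')-R(z_n')\big)\dd x+\langle\phi(g_n^z+\rho_n-\mu z'),z_n'-z'\rangle.
\]
After integration over $(0,s)$ the last term tends to zero. The upper limit of the first term on the right hand side is nonpositive by weak lower semicontinuity. This proves \eqref{e:loc}.

\emph{Step 2: A bound for the defect.} Since $q_n(0)=q(0)$, the chain rule yields
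\[
\int_\Omega\phi\big(W(q_n(s))-W(q(s))\big)\dd x=\int_0^s\!\!\int_\Omega\phi\Big(\D W(q_n)\cdot(q_n'-q')+\big(\D W(q_n)-\D W(q)\big)\cdot q'\Big)\dd x\dd r.
\]
Let $Y(s,x)=\int_0^s|\Xi(r,x)|\,|q'(r,x)|\dd r$, so that $Y(s)\in L^1(\Omega)$. Using \eqref{e:loc}, the uniform convexity of $W$ and $q_n(s)\wto q(s)$, we find
\begin{equation}\label{e:defect}
\frac\alpha2\limsup_{n\to\infty}\int_\Omega\phi\,|q_n(s)-q(s)|^2\dd x\le\int_\Omega\phi\,Y(s)\dd x.
\end{equation}
By approximation from above, \eqref{e:defect} also holds if $\phi$ is the characteristic function of a compact set $K\subset\Omega$.

\emph{Step 3: Gronwall's lemma at each point.} For almost all $x$ we have $q(\cdot,x)\in H^1(0,S)$. Let $\Omega_M$ be the set of those $x$ for which $\max_s|q(s,x)|\le M$ and $\D^2W(x,\cdot)$ is $M$-Lipschitz on the ball of radius $M+1$. These sets are measurable and exhaust $\Omega$ up to a null set. On $\Omega_M$ we have
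\[
|\D W(q_n)-\D W(q)-\D^2W(q)(q_n-q)|\le(M+2L)\,|q_n-q|^2,
\]
as one sees by treating the cases $|q_n-q|\le1$ and $|q_n-q|>1$ separately. For fixed $s$ the expression inside the modulus on the left converges weakly to $\Xi(s)$. Hence, for every compact $K\subset\Omega_M$, lower semicontinuity and \eqref{e:defect} imply
\[
\int_K|\Xi(s)|\dd x\le C_M\int_KY(s)\dd x,\qquad C_M=2(M+2L)/\alpha.
\]
By inner regularity, $|\Xi|\le C_MY$ almost everywhere in $(0,S)\times\Omega_M$. For almost all $x\in\Omega_M$ we thus have $\partial_sY\le C_M|q'|Y$ and $Y(0,x)=0$, with $q'(\cdot,x)\in L^1(0,S)$. Therefore $Y=0$ on each $\Omega_M$, and so almost everywhere.

Now \eqref{e:defect} with $\phi\equiv1$ shows that $q_n(s)\to q(s)$ strongly. The convergence is uniform in $s$ because of the Lipschitz bound. In particular, $\D_zW(q_n)-g_n^z=\D_z\cI(t_n,z_n)$ converges uniformly to $\D_z\cI(t,z)$. We insert $v\in L^\infty(0,S;\cZ)$ into \eqref{e:vi}, integrate, and pass to the limit by weak lower semicontinuity. This gives
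\[
\int_0^S\langle\D_z\cI(t,z)+\mu z',z'-v\rangle\dd s\le\int_0^S\cR(v)-\cR(z')\dd s,
\]
which is equivalent to the asserted inclusion.
\end{proof}

\subsection{Convergence of the schemes}

We start from $t_0=0$ and $z_0$, write $\Delta z_k=z_k-z_{k-1}$ and $\Delta t_k=t_k-t_{k-1}$, and stop as soon as $t_k=T$. For $h>0$, the local minimisation scheme of \cite{EM06} reads
\begin{equation}\label{s:lm}
\begin{aligned}
z_k&\in\Argmin\Set{\cI(t_{k-1},v)+\cR(v-z_{k-1})}{v\in\cZ,\ \norm{v-z_{k-1}}\le h},\\
t_k&=\min\{t_{k-1}+h-\norm{\Delta z_k},T\}.
\end{aligned}
\end{equation}
For $\tau,\eta>0$ and $\delta\in(0,\infty]$ we also consider the relaxed scheme of \cite{Kne19} with a stopping criterion:
\begin{equation}\label{s:rm}
\begin{aligned}
z_k&\in\Argmin\Set{\cI(t_{k-1},v)+\cR(v-z_{k-1})+\tfrac\eta2\norm{v-z_{k-1}}^2}{v\in\cZ},\\
t_k&=\begin{cases}t_{k-1}&\text{if }\norm{\Delta z_k}>\delta,\\ \min\{t_{k-1}+\tau,T\}&\text{otherwise.}\end{cases}
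\end{aligned}
\end{equation}
For $\delta=\infty$ this is the viscous scheme with viscosity $\eta\tau$. Minimisers exist by the direct method. In both cases
\begin{equation}\label{e:opt}
\xi_k:=-\D_z\cI(t_{k-1},z_k)-\lambda_k\Delta z_k\in\partial\cR(\Delta z_k)\subset\partial\cR(0).
\end{equation}
Here $\lambda_k=\eta$ for \eqref{s:rm}, while for \eqref{s:lm} the multiplier $\lambda_k\ge0$ vanishes unless $\norm{\Delta z_k}=h$. Since $\Delta z_k$ is normal to $\partial\cR(0)$ at $\xi_k$,
\begin{equation}\label{e:mu}
\mu_k:=\lambda_k\norm{\Delta z_k}=\dist\big(-\D_z\cI(t_{k-1},z_k),\partial\cR(0)\big).
\end{equation}
The following estimate is obtained by the argument of \cite[Proposition 2.3]{Kne19}.

\begin{proposition}[Basic estimates]\label{p:length}
Both schemes reach $T$ after finitely many steps, and $\sup_k\mu_k+\sum_k\norm{\Delta z_k}\le C$ with a constant that does not depend on $h,\tau,\eta,\delta$.
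\end{proposition}

\begin{proof}
Minimality gives $\cI(t_{k-1},z_k)+\cR(\Delta z_k)\le\cI(t_{k-1},z_{k-1})$. Together with \eqref{e:power} and Gronwall's lemma this bounds $\sum_k\cR(\Delta z_k)$. Put $t_{-1}=0$, let $\xi_0$ be the projection of $-\D_z\cI(0,z_0)$ onto $\partial\cR(0)$, and let $\mu_0$ be the corresponding distance. For $k\ge0$ we have $\langle\xi_{k+1}-\xi_k,\Delta z_{k+1}\rangle\ge0$. We insert \eqref{e:opt}, use \eqref{e:garding} and the Lipschitz continuity of $\D_z\cI$ in $t$, and divide by $\norm{\Delta z_{k+1}}$. The result is
\begin{equation}\label{e:step}
\mu_{k+1}-\mu_k+\alpha_0\norm{\Delta z_{k+1}}\le C\big(\cR(\Delta z_{k+1})+\Delta t_k\big),
\end{equation}
which is trivially true if $\Delta z_{k+1}=0$. Summation gives the bound. If a scheme did not terminate, then $\Delta z_k\to0$. Eventually every step would then advance time by at least $h/2$ or by $\tau$, which is impossible.
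\end{proof}

Let $h_k=\Delta t_k+\norm{\Delta z_k}>0$, $s_0=0$ and $s_k=s_{k-1}+h_k$. We interpolate the values $(t_k,z_k)$ affinely between the nodes $s_k$ and extend the interpolant as a constant beyond the last node.

\begin{theorem}\label{t:bv}
Let the assumptions of Section \ref{ss:ass} hold. Let $(\hat t_n,\hat z_n)$ be the interpolants generated either by \eqref{s:lm} with $h\to0$, or by \eqref{s:rm} with $\tau\to0$, $\eta\to\infty$ and $\eta\min\{\delta,\tau\}\to0$. Denote their last nodes by $S_n$. Then, along a subsequence, $S_n\to S$ and $(\hat t_n,\hat z_n)\to(\hat t,\hat z)$ in $C([0,S];\R\times\cZ)$, where $(\hat t,\hat z)$ is a parametrised BV-solution.
\end{theorem}

\begin{proof}
By Proposition \ref{p:length} we may assume that $S_n\to S$. We have
\begin{equation}\label{e:cons}
\max_kh_k\to0,\qquad\sum_k\mu_k\Delta t_k\to0.
\end{equation}
Indeed, for \eqref{s:lm} we have $h_k\le h$ and $\mu_k\Delta t_k=0$. For \eqref{s:rm} we have $h_k\le\tau+C/\eta$, and the sum is bounded both by $T\eta\delta$ and by $\eta\tau\sum_k\norm{\Delta z_k}$.

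The functions $\hat\mu_n=\dist(-\D_z\cI(\hat t_n,\hat z_n),\partial\cR(0))$ are uniformly Lipschitz continuous. So a subsequence converges uniformly to some $\mu\ge0$. On $(s_{k-1},s_k)$ we have, by \eqref{e:mu},
\[
|\hat\mu_n-\mu_k|+\norm{\D_z\cI(\hat t_n,\hat z_n)-\D_z\cI(t_{k-1},z_k)}\le Ch_k,\qquad\norm{\lambda_k\Delta z_k-\mu_k\hat z_n'}=\mu_k\hat t_n'.
\]
Since $\partial\cR(\Delta z_k)=\partial\cR(\hat z_n')$, relation \eqref{e:opt} takes the form \eqref{e:approx} with
\[
\norm{\rho_n}\le Ch_k+|\hat\mu_n-\mu|+\mu_k\hat t_n'.
\]
In view of \eqref{e:cons}, Proposition \ref{p:closure} applies on every interval $[0,S']$ with $S'<S$. A diagonal argument and the Lipschitz bound give uniform convergence on $[0,S]$, as well as the inclusion in Definition \ref{d:bv}. Finally, $\int_0^S\mu\hat t'\dd s=\lim_n\sum_k\mu_k\Delta t_k=0$. The remaining conditions are inherited from the interpolants.
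\end{proof}

\begin{theorem}\label{t:convex}
Let the assumptions of Section \ref{ss:ass} hold with $\cF=0$, and let $-\D_z\cI(0,z_0)\in\partial\cR(0)$. For $\tau=T/N$ let $z_k$ be the minimiser of $\cI(k\tau,\cdot)+\cR(\cdot-z_{k-1})$. Then a subsequence of the piecewise affine interpolants converges in $C([0,T];\cZ)$, as $N\to\infty$, to a solution $z\in W^{1,\infty}(0,T;\cZ)$ of \eqref{ris}.
\end{theorem}

\begin{proof}
We argue as for \eqref{e:step}. Now all $\mu_k$ vanish, and \eqref{e:garding} holds without the last term. Thus $\norm{\Delta z_k}\le C\tau$. The interpolants therefore satisfy \eqref{e:approx} with $t_n(s)=s$, $\mu=0$ and $\norm{\rho_n}\le C\tau$, and Proposition \ref{p:closure} applies.
\end{proof}

\section{An implicit scheme for the Armstrong--Frederick model}\label{s:af}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and $Q_t=(0,t)\times\Omega$. We denote the space of symmetric trace-free matrices by $\bbD$, the deviator of $\sigma$ by $\sigma_D$, and the symmetrised gradient by $\varepsilon(u)$. The subdifferential of the Euclidean norm on $\bbD$ is written as $\Sign$. The elasticity tensor $\bbC$ is measurable, bounded, symmetric and uniformly positive definite. The boundary datum satisfies $w\in W^{1,\infty}(0,T;H^1(\Omega;\R^d))$ and $w(0)=0$.

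The unknowns are the displacement $u$, the stress $\sigma$, the plastic strain $p\in\bbD$ and the back stress $X\in\bbD$. They vanish at $t=0$ and satisfy
\begin{equation}\label{af}
\begin{gathered}
\Div\sigma=0,\qquad\sigma=\bbC(\varepsilon(u)-p),\qquad u=w\ \text{ on }\partial\Omega,\\
\sigma_D-X\in\kappa\Sign(\dot p),\qquad\dot X=c\,\dot p-\gamma|\dot p|X,
\end{gathered}
\end{equation}
with constants $\kappa,c,\gamma>0$. The back stress saturates at $|X|=c/\gamma$, and we assume that
\begin{equation}\label{a:af}
c/\gamma\le\kappa.
\end{equation}
Measuring stresses in units of $c/\gamma$ and strains in units of $1/\gamma$, we may take $c=\gamma=1$ and $\kappa\ge1$.

Since the hardening saturates, the plastic strain can concentrate, just as in perfect plasticity. We therefore work in the space $BD(\Omega)$ of functions of bounded deformation. It embeds continuously into $L^{d/(d-1)}(\Omega)$ and compactly into $L^{r}(\Omega)$ for $r<d/(d-1)$. On $H^1_0(\Omega;\R^d)$ its norm is equivalent to $\norm{\varepsilon(\cdot)}_{L^1}$, see \cite{Tem85}.

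\begin{definition}\label{d:af}
Let $\sigma,X\in W^{1,\infty}(0,T;L^2(\Omega))$. Let $v=u-w$ and $p$ be Lipschitz continuous on $[0,T]$ with values in $BD(\Omega)$ and in the $\bbD$-valued measures on $\ol\Omega$, respectively. Let $\dot p=\dot p^a\dd x\dd t+\dot p^s$ be the Lebesgue decomposition of the measure $\dot p$ on $\ol{Q_T}$. These fields form a solution of \eqref{af} if they vanish at $t=0$ and the following conditions hold.
\begin{enumerate}
\item[(a)] For every $t$ we have $\Div\sigma=0$ in $\Omega$. Moreover, $\varepsilon(v)=1_\Omega(\bbC^{-1}\sigma-\varepsilon(w))+p$ in $\R^d$, where $v$ is extended by zero.
\item[(b)] Almost everywhere in $Q_T$,
\[
|X|<1,\qquad\sigma_D-X\in\kappa\Sign(\dot p^a),\qquad\dot X=\dot p^a-|\dot p^a|X.
\]
\item[(c)] For every $t$,
\[
\frac12\langle\bbC^{-1}\sigma(t),\sigma(t)\rangle+\int_{Q_t}\sigma_D:\dot p^a+(\kappa+1)|\dot p^s|(\ol{Q_t})=\int_{Q_t}\sigma:\varepsilon(\dot w).
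\]
\end{enumerate}
\end{definition}

Condition (a) contains the usual relaxed boundary condition. Condition (c) is the energetic form of the flow rule for the singular part, compare \cite{DDM06}. It says that concentrated slip takes place at saturation, that is, on the limit surface $|\sigma_D|=\kappa+1$ and normal to it.

Let $\tau=T/N$ and $t_k=k\tau$. Starting from zero, we look for $v_k\in H^1_0(\Omega;\R^d)$ and $p_k,X_k\in L^2(\Omega;\bbD)$ such that
\begin{equation}\label{s:euler}
\begin{gathered}
\Div\sigma_k=0,\qquad\sigma_k=\bbC\big(\varepsilon(v_k+w(t_k))-p_k\big),\\
\xi_k:=(\sigma_k)_D-\tau p_k-X_k\in\kappa\Sign(\Delta p_k),\qquad\Delta X_k=\Delta p_k-|\Delta p_k|X_k.
\end{gathered}
\end{equation}
The vanishing term $\tau p_k$ only serves to make each step solvable in Sobolev spaces.

\begin{proposition}[Basic estimates]\label{p:afest}
The scheme \eqref{s:euler} has a unique solution. With a constant that does not depend on $\tau$ and $k$,
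\begin{gather}
\norm{\Delta\sigma_k}+\norm{\Delta X_k}+\sqrt\tau\,\norm{\Delta p_k}+\norm{\Delta p_k}_{L^1}\le C\tau,\label{e:rate}\\
1-|X_k|\ge\exp\Big(-\sum_{j\le k}|\Delta p_j|\Big).\label{e:sat}
\end{gather}
\end{proposition}

\begin{proof}
We have $X_k=F(\Delta p_k)$ with $F(y)=(X_{k-1}+y)/(1+|y|)$. Hence $1-|X_k|\ge(1-|X_{k-1}|)/(1+|\Delta p_k|)$, which gives \eqref{e:sat}. For $y\ne0$ the derivative of $F$ is $(1+|y|)^{-1}(\mathrm{Id}-F(y)\otimes y/|y|)$. Since $|F|\le1$, the map $F$ is monotone and Lipschitz continuous. After elimination of $v_k$, the map $p_k\mapsto\tau p_k-(\sigma_k)_D$ is affine, bounded and strongly monotone on $L^2(\Omega;\bbD)$. Thus \eqref{s:euler} is a variational inequality with a strongly monotone Lipschitz operator, and it has a unique solution.

Let $n=\Delta p_k/|\Delta p_k|$ where $\Delta p_k\ne0$, so that $\Delta X_k=|\Delta p_k|(n-X_k)$. From $|n-X_k|^2\le2(1-n:X_k)$ we obtain $\Delta X_k:\Delta p_k\ge\frac12|\Delta X_k|^2$. Moreover, $\Delta\xi_k:\Delta p_k\ge0$ because $|\xi_{k-1}|\le\kappa$. Testing $\Div\Delta\sigma_k=0$ with $\Delta v_k$ therefore gives
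\[
\langle\bbC^{-1}\Delta\sigma_k,\Delta\sigma_k\rangle+\tau\norm{\Delta p_k}^2+\tfrac12\norm{\Delta X_k}^2\le\langle\Delta\sigma_k,\varepsilon(\Delta w_k)\rangle,
\]
where $\Delta w_k=w(t_k)-w(t_{k-1})$. This proves the first three bounds in \eqref{e:rate}, and by summation $\norm{\sigma_k}+\sqrt\tau\norm{p_k}\le C$. For $\Sigma_k:=\xi_k+X_k=(\sigma_k)_D-\tau p_k$ we have
\begin{equation}\label{e:work}
|\Sigma_k|\le\kappa+1,\qquad\Sigma_k:\Delta p_k=(\kappa+1)|\Delta p_k|-\Delta X_k:n\ge(\kappa+1)|\Delta p_k|-|\Delta X_k|.
\end{equation}
On the other hand, testing $\Div\sigma_k=0$ with $\Delta v_k$ yields
\[
\langle\Sigma_k,\Delta p_k\rangle=\langle\sigma_k,\varepsilon(\Delta w_k)-\bbC^{-1}\Delta\sigma_k\rangle-\tau\langle p_k,\Delta p_k\rangle\le C\tau.
\]
Together with \eqref{e:work} this gives the $L^1$-bound.
\end{proof}

We denote the piecewise affine interpolants by $\sigma_\tau,X_\tau,p_\tau,v_\tau,w_\tau$. From now on a bar indicates the piecewise constant interpolant that takes the $k$-th value on $(t_{k-1},t_k]$. We have
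\begin{equation}\label{e:kin}
\varepsilon(\dot v_\tau)=\bbC^{-1}\dot\sigma_\tau+\dot p_\tau-\varepsilon(\dot w_\tau),\qquad\norm{\dot v_\tau}_{BD}+\sqrt\tau\norm{\dot v_\tau}_{H^1}\le C,
\end{equation}
and $\dot w_\tau\to\dot w$ in $L^2(0,T;H^1(\Omega))$. By \eqref{e:rate} there are a subsequence and limits with the regularity required in Definition \ref{d:af} such that for every $t$
\begin{equation}\label{e:weak}
(\sigma_\tau,X_\tau)(t)\wto(\sigma,X)(t)\ \text{in }L^2(\Omega),\qquad v_\tau(t)\to v(t)\ \text{in }L^1(\Omega),\qquad p_\tau(t)\overset*\wto p(t)\ \text{on }\ol\Omega.
\end{equation}
Condition (a) is linear and passes to the limit. Since $\norm{\tau\ol p_\tau}\le C\sqrt\tau$, convexity gives $|\sigma_D-X|\le\kappa$.

We need two further consequences of the estimates. First, fix $r\in(d,\infty)$. Applying Lemma \ref{l:app}(a) with $(\ol\sigma_\tau)_D=\ol\Sigma_\tau+\tau\ol p_\tau$, we obtain a splitting
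\begin{equation}\label{e:split}
\ol\sigma_\tau=\sigma^1_\tau+\sigma^2_\tau,\qquad\norm{\sigma^1_\tau(t)}_{L^r}\le C,\qquad\norm{\sigma^2_\tau(t)}\le C\sqrt\tau.
\end{equation}
In particular, $\sigma\in L^\infty(0,T;L^r(\Omega))$ and $\sigma_\tau^1(t)\wto\sigma(t)$ in $L^r(\Omega)$.

Second, let $\omega$ be a weak$*$ limit in $L^\infty(\Omega)$ of $\exp(-\int_0^T|\dot p_\tau|\dd t)$. Then $\int_\Omega-\log\omega\dd x\le C$ by convexity, so that $\omega>0$ almost everywhere. By \eqref{e:sat} we have $|X(t)|\le1-\omega$. Hence the sets
\begin{equation}\label{e:exh}
\Omega_\delta=\Set{x\in\Omega}{\max\nolimits_t|X(t,x)|\le1-\delta},\qquad\delta\in(0,1),
\end{equation}
exhaust $\Omega$ up to a null set.

The next lemma provides the substitute for the relative energy. During plastic flow in the direction $n$, the back stress moves with velocity $n-X$ and the stress deviator equals $\kappa n+X$. Inequality \eqref{e:st1} says that the plastic work in excess of a frozen stress $\Sigma$ dominates the growth of a function $\Phi$. In this sense it is a quantitative form of Drucker's stability postulate \cite{Dru59}.

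\begin{lemma}[Storage function]\label{l:storage}
Let $\kappa\ge1$, $\delta\in(0,1)$ and
\[
\mathcal A_\delta=\Set{(X,\Sigma,Y)\in\bbD^3}{|X|\le1,\ |Y|\le1-\delta,\ |\Sigma-Y|\le\kappa}.
\]
There are a function $\Phi$ of class $C^1$ near $\mathcal A_\delta$, linear maps $\mathsf B(\Sigma,Y)$ depending continuously on $(\Sigma,Y)$, and constants $c_\delta,C_\delta>0$ such that on $\mathcal A_\delta$
\begin{gather}
\D_X\Phi(X,\Sigma,Y):(n-X)\le\kappa+(X-\Sigma):n\qquad\text{for all }n\in\bbD,\ |n|=1,\label{e:st1}\\
\Phi(X,\Sigma,Y)\ge c_\delta|X-Y|^2,\qquad\Phi(Y,\Sigma,Y)=0,\label{e:st2}\\
|\D_{(\Sigma,Y)}\Phi(X,\Sigma,Y)-\mathsf B(\Sigma,Y)(X-Y)|\le C_\delta|X-Y|^2.\label{e:st3}
\end{gather}
\end{lemma}

\begin{proof}
We write $\partial$ for the derivative with respect to $X$ in the direction $n-X$, and $\Lambda$ for the right hand side of \eqref{e:st1}. Put
\begin{gather*}
a=\kappa+(X-\Sigma):X,\qquad f=\tfrac12\big(|X-\Sigma|^2-|Y-\Sigma|^2\big),\\
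\nu=\tfrac12\big(\kappa^2-|Y-\Sigma|^2\big)\ge0,\qquad\zeta=\kappa n+X-\Sigma.
\end{gather*}
Direct computation gives
\begin{equation}\label{e:id}
\partial f=\Lambda-a,\qquad\kappa\Lambda=\tfrac12|\zeta|^2+\nu-f.
\end{equation}
Since $|\Sigma|\le\kappa+1-\delta$ and $\kappa\ge1$, there is $a_0>0$ with
\[
a\ge(\kappa-|X|)(1-|X|)+\delta|X|\ge a_0.
\]

\emph{Step 1: The direction normal to the yield surface.} Choose $\theta_0\in(0,1)$ such that
\[
\theta_0a_0-(1-\theta_0)\max_{\mathcal A_\delta}|f|/\kappa\ge a_0/2.
\]
For a constant $M\ge1$ to be fixed below let
\[
\theta(y,a)=\min\Big\{\theta_0,\frac{y(1+My)_+}{\kappa a}\Big\},\qquad\Phi_1=\int_0^f\theta(y,a)\dd y.
\]
The function $\Phi_1$ is of class $C^1$. Since $f$ is bounded, $\Phi_1\ge c_Mf^2$ for some $c_M>0$. Let $\theta=\theta(f,a)$ and $J=(\partial a)\int_0^f\partial_a\theta(y,a)\dd y$. By \eqref{e:id},
\[
\Lambda-\partial\Phi_1=\frac{1-\theta}{\kappa}\Big(\frac12|\zeta|^2+\nu\Big)+H-J,\qquad H:=\theta a-\frac{(1-\theta)f}{\kappa}.
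\]
We show that $|J|\le H$ if $M$ is large. Let $y_*>0$ be the point at which $\theta(\cdot,a)$ reaches $\theta_0$. With constants $C$ that do not depend on $M$, we have $y_*\le CM^{-1/2}$ and $|\partial a|\le C$. Moreover, $|\partial_a\theta|=|\theta|/a$ for $y<y_*$, and $\partial_a\theta=0$ for $y>y_*$. There are three cases.
\begin{itemize}
\item If $f<-1/M$, then $\theta=0$. Hence $H\ge1/(\kappa M)$, while $|J|\le C/M^2$.
\item If $-1/M\le f\le y_*$, then $H=(Mf^2+\theta f)/\kappa\ge Mf^2/\kappa$, while $|J|\le Cf^2(1+My_*)\le C\sqrt M f^2$.
\item If $f>y_*$, then $\theta=\theta_0$. Hence $H\ge a_0/2$, while $|J|\le Cy_*\le CM^{-1/2}$.
\end{itemize}
So we can fix $M$ such that
\begin{equation}\label{e:slack}
\Lambda-\partial\Phi_1\ge\frac{1-\theta_0}{\kappa}\Big(\frac12|\zeta|^2+\nu\Big).
\end{equation}

\emph{Step 2: The remaining directions.} Let $h=X-Y$ and $b=(\Sigma-Y)/\kappa-Y$, and define
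\[
\Phi_2=|b\wedge h|^2+\nu|h|^2,\qquad\text{where }|b\wedge h|^2=|b|^2|h|^2-(b:h)^2.
\]
We have $n-X=\zeta/\kappa+b-(1+1/\kappa)h$, and therefore
\[
\partial|b\wedge h|^2=\tfrac2\kappa\,(b\wedge h)\cdot(b\wedge\zeta)-2\big(1+\tfrac1\kappa\big)|b\wedge h|^2\le|b|^2|\zeta|^2.
\]
Since $|b|,|h|,|n-X|\le2$, it follows that $\partial\Phi_2\le4|\zeta|^2+8\nu$. By \eqref{e:slack}, the function
\[
\Phi=\Phi_1+\frac{1-\theta_0}{8\kappa}\,\Phi_2
\]
satisfies \eqref{e:st1}. Near the set $\{X=Y\}$ we have $\Phi_1=(f^2/2+Mf^3/3)/(\kappa a)$. Thus $\Phi$ is smooth there, and it vanishes on this set together with its gradient. Taylor's formula gives \eqref{e:st3} for small $|h|$. For the other values of $h$ the estimate follows by boundedness.

\emph{Step 3: The lower bound.} Let $Z=\Sigma-\frac12(X+Y)$, so that $f=-h:Z$. For \eqref{e:st2} it suffices to show that
\[
(j:Z)^2+|b\wedge j|^2+\nu>0
\]
on the compact set of all $(X,\Sigma,Y)\in\mathcal A_\delta$ and unit matrices $j\in\bbD$ with $h=|h|j$. Suppose that this expression vanishes. Then $\nu=0$, so that $n_0=(\Sigma-Y)/\kappa$ has norm one and $b=n_0-Y\ne0$. Furthermore, $j$ is parallel to $b$. Hence $b:Z=0$ and $X=Y+\vartheta b$ for some $\vartheta\in\R$. Here $\vartheta\le1$, because $|Y|<1=|Y+b|$ and $|X|\le1$. Since $b:n_0>0$, we obtain
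\[
b:Z=\kappa\,b:n_0-\tfrac\vartheta2|b|^2\ge b:n_0-\tfrac12|b|^2=\tfrac12(1-|Y|^2)>0,
\]
which is a contradiction.
\end{proof}

\begin{proposition}[Strong convergence]\label{p:afstrong}
Along a subsequence satisfying \eqref{e:weak} we have $\sigma_\tau\to\sigma$ and $X_\tau\to X$ in $C([0,T];L^2(\Omega))$.
\end{proposition}

\begin{proof}
Let $m_\tau=(\ol\Sigma_\tau-\sigma_D):\dot p_\tau$ and
\[
F_\tau(t)=\tfrac12\bbC^{-1}(\sigma_\tau-\sigma)(t):(\sigma_\tau-\sigma)(t)+\int_0^tm_\tau.
\]
By \eqref{e:work} and $|\sigma_D|\le\kappa+1$ we have $m_\tau\ge-|\dot X_\tau|$. Hence the negative part of $F_\tau(t)$ is bounded in $L^2(\Omega)$.

\emph{Step 1: Localisation.} Let $\phi\in C_c^\infty(\Omega;[0,1])$. Since $\Div(\ol\sigma_\tau-\sigma)=0$,
\begin{equation}\label{e:divcurl}
\int_{Q_t}\phi\,(\ol\sigma_\tau-\sigma):\varepsilon(\dot v_\tau)=-\int_{Q_t}(\sigma^1_\tau-\sigma+\sigma^2_\tau):(\dot v_\tau\otimes\nabla\phi)\to0.
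\end{equation}
To see the convergence, note that by \eqref{e:kin} the values of $\dot v_\tau$ lie in a fixed compact subset of $L^{r/(r-1)}(\Omega)$, while $\sigma^1_\tau-\sigma\wto0$ in $L^r(\Omega)$ at every time. Moreover, $\sqrt\tau\dot v_\tau$ is bounded in $H^1(\Omega)$ and tends to zero in $L^1(\Omega)$, hence in $L^2(\Omega)$. Now \eqref{e:split} and dominated convergence in time give \eqref{e:divcurl}.

We insert \eqref{e:kin} into the left hand side of \eqref{e:divcurl}. The term with $\dot w_\tau$ tends to zero. In the term with $\dot\sigma_\tau$ we may replace $\ol\sigma_\tau$ by $\sigma_\tau$ and $\dot\sigma_\tau$ by $\dot\sigma_\tau-\dot\sigma$, up to errors that tend to zero. For the remaining term we use
\begin{equation}\label{e:hard}
(\ol\sigma_\tau-\sigma):\dot p_\tau=m_\tau+\tau\,\ol p_\tau:\dot p_\tau,\qquad\int_0^t\ol p_\tau:\dot p_\tau\ge\tfrac12|p_\tau(t)|^2\ge0.
\end{equation}
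It follows that $\limsup_\tau\int_\Omega\phi F_\tau(t)\dd x\le0$. If $K\subset\Omega$ is compact and $\phi=1$ on $K$, then
\[
\int_KF_\tau(t)\dd x\le\int_\Omega\phi F_\tau(t)\dd x+C\,|\{\phi>0\}\setminus K|^{1/2}.
\]
The last term can be made arbitrarily small, and we conclude that
\begin{equation}\label{e:afloc}
\limsup_{\tau\to0}\int_KF_\tau(t)\dd x\le0.
\end{equation}

\emph{Step 2: The storage inequality for the interpolants.} For almost all $x\in\Omega_\delta$ the curve $t\mapsto(X_\tau,\sigma_D,X)(t,x)$ is absolutely continuous and lies in $\mathcal A_\delta$. We claim that
\begin{equation}\label{e:dst}
\D_X\Phi(X_\tau,\sigma_D,X):\dot X_\tau\le m_\tau.
\end{equation}
Both sides vanish where $\dot p_\tau=0$. Otherwise let $t\in(t_{k-1},t_k)$, $\lambda=|\dot p_\tau|$ and $n=\dot p_\tau/\lambda$. Since $X_\tau=X_k-(t_k-t)\dot X_\tau$,
\[
\dot X_\tau=\lambda(n-X_k)=\tilde\lambda(n-X_\tau)\qquad\text{with }\tilde\lambda=\frac{\lambda}{1+(t_k-t)\lambda}\le\lambda.
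\]
By \eqref{e:st1} the left hand side of \eqref{e:dst} is at most
\[
\tilde\lambda\big(\kappa+(X_\tau-\sigma_D):n\big)=\tilde\lambda(\kappa+1-\sigma_D:n)-\dot X_\tau:n\le\lambda(\kappa+1-\sigma_D:n)-\dot X_\tau:n.
\]
The last expression equals $m_\tau$ by \eqref{e:work}.

\emph{Step 3: Gronwall's lemma at each point.} Let $y=(\sigma_D,X)$. The chain rule, \eqref{e:dst} and \eqref{e:st2}--\eqref{e:st3} show that almost everywhere in $\Omega_\delta$
\[
c_\delta|X_\tau-X|^2(t)\le\int_0^tm_\tau+\dot y\cdot\mathsf B(y)(X_\tau-X)+C_\delta|\dot y|\,|X_\tau-X|^2.
\]
The functions $|X_\tau-X|^2$ are bounded, and they are uniformly Lipschitz continuous in $t$ with values in $L^2(\Omega)$. So we may assume that they converge weakly$*$ in $L^\infty(\Omega)$ to some $V(t)$ for every $t$. We integrate the last inequality over a compact set $K\subset\Omega_\delta$ and use \eqref{e:afloc}. The term with $\mathsf B$ tends to zero by weak convergence. Thus
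\begin{equation}\label{e:afgr}
\limsup_{\tau\to0}\int_K\tfrac12\bbC^{-1}(\sigma_\tau-\sigma)(t):(\sigma_\tau-\sigma)(t)\dd x+c_\delta\int_KV(t)\dd x\le C_\delta\int_K\int_0^t|\dot y|\,V.
\end{equation}
Since $K$ is arbitrary, $c_\delta V(t,x)\le C_\delta\int_0^t|\dot y|V(\cdot,x)$ for almost all $t$ and $x\in\Omega_\delta$. As $\dot y(\cdot,x)\in L^1(0,T)$, Gronwall's lemma gives $V=0$ on $\Omega_\delta$. By \eqref{e:exh}, $X_\tau(t)\to X(t)$ in $L^2(\Omega)$.

Now \eqref{e:afgr} shows that $\sigma_\tau(t)\to\sigma(t)$ in measure, and \eqref{e:split} improves this to convergence in $L^2(\Omega)$. Both convergences are uniform in $t$ by \eqref{e:rate}.
\end{proof}

\begin{theorem}\label{t:af}
Assume \eqref{a:af}. Then the Armstrong--Frederick model \eqref{af} has a solution on $[0,T]$ in the sense of Definition \ref{d:af}. It is the limit of a subsequence of solutions of \eqref{s:euler}, in the sense of \eqref{e:weak} and Proposition \ref{p:afstrong}.
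\end{theorem}

\begin{proof}
It remains to verify (b) and (c). The sequence $\dot p_\tau$ is bounded in $L^1(Q_T)$. By the decomposition lemma in $L^1$ \cite{FL07} there are a subsequence and sets $N_\tau\subset Q_T$ with $|N_\tau|\to0$ such that $\lambda_\tau=|\dot p_\tau|1_{Q_T\setminus N_\tau}$ converges weakly in $L^1(Q_T)$ to some $\lambda$. We may also assume that $\dot p_\tau1_{N_\tau}\overset*\wto\varrho$ as measures on $\ol{Q_T}$. By Proposition \ref{p:afstrong} we may further assume that the bounded sequences $\ol\xi_\tau$, $\ol X_\tau$ and $\ol\Sigma_\tau$ converge almost everywhere to $\xi=\sigma_D-X$, $X$ and $\sigma_D$.

Outside $N_\tau$ we have
\[
\dot p_\tau=\lambda_\tau\ol\xi_\tau/\kappa,\qquad\lambda_\tau(\kappa-|\ol\xi_\tau|)=0,\qquad\dot X_\tau=\dot p_\tau-\lambda_\tau\ol X_\tau,
\]
while $\dot X_\tau1_{N_\tau}\to0$ in $L^1(Q_T)$ by \eqref{e:rate}. With $\pi=\lambda\xi/\kappa$ we obtain in the limit $|\pi|=\lambda$ and
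\begin{equation}\label{e:pi}
\dot p=\pi\dd x\dd t+\varrho,\qquad\xi\in\kappa\Sign(\pi),\qquad\dot X=\pi-|\pi|X.
\end{equation}

We still have to show that $\varrho$ is singular. By \eqref{e:rate} the time marginals of $|\dot p_\tau|$ are bounded by $C\dd t$, so the convergence of the measures persists on each $\ol{Q_t}$. Let $\mathcal P(t)=\int_{Q_t}\sigma:(\varepsilon(\dot w)-\bbC^{-1}\dot\sigma)$. By \eqref{e:hard}, \eqref{e:kin} and the strong convergence of the stresses,
\[
\int_{Q_t}\ol\Sigma_\tau:\dot p_\tau\le\int_{Q_t}\ol\sigma_\tau:\dot p_\tau=\int_{Q_t}\ol\sigma_\tau:(\varepsilon(\dot w_\tau)-\bbC^{-1}\dot\sigma_\tau)\to\mathcal P(t).
\]
Using \eqref{e:work} on $N_\tau$, we deduce
\begin{equation}\label{e:up}
\int_{Q_t}\sigma_D:\pi+(\kappa+1)|\varrho|(\ol{Q_t})\le\mathcal P(t).
\end{equation}
For the opposite estimate let $\sigma^\epsilon$ be the fields from Lemma \ref{l:app}(b). By \eqref{e:kin},
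\[
\int_{Q_t}\sigma^\epsilon:\dot p_\tau=\int_{Q_t}\sigma^\epsilon:(\varepsilon(\dot w_\tau)-\bbC^{-1}\dot\sigma_\tau)-\int_{Q_t}\Div\sigma^\epsilon\cdot\dot v_\tau,
\]
and the last integral is bounded by $C\norm{\Div\sigma^\epsilon}_{L^r(Q_T)}$. We let first $\tau\to0$ and then $\epsilon\to0$. With the Lebesgue decomposition $\varrho=\varrho^a\dd x\dd t+\varrho^s$ and $|\sigma^\epsilon_D|\le\kappa+1$ this gives
\begin{equation}\label{e:low}
\mathcal P(t)=\lim_{\epsilon\to0}\int_{\ol{Q_t}}\sigma^\epsilon_D:\mathrm d\dot p\le\int_{Q_t}\sigma_D:\pi+\int_{Q_t}|\sigma_D|\,|\varrho^a|+(\kappa+1)|\varrho^s|(\ol{Q_t}).
\end{equation}
By \eqref{e:exh} we have $|X|<1$, and hence $|\sigma_D|<\kappa+1$, almost everywhere. Comparing \eqref{e:up} with \eqref{e:low}, we see that $\varrho^a=0$ and that equality holds in \eqref{e:up}. Thus $\dot p^a=\pi$ and $\dot p^s=\varrho$. Now \eqref{e:pi} gives (b), and the equality in \eqref{e:up} is (c).
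\end{proof}

\begin{remark}\label{r:sharp}
Assumption \eqref{a:af} enters only through Lemma \ref{l:storage}, and it is necessary for that lemma. Indeed, averaging \eqref{e:st1} over unit matrices $n$ with barycentre $X$ gives $0\le\kappa+(X-\Sigma):X$. For $\kappa<1$ and small $\delta$ this fails at $X=\sqrt\kappa\,j$, $Y=(1-\delta)j$, $\Sigma=Y+\kappa j$, where $|j|=1$.
\end{remark}

\section{Examples}\label{s:ex}

\subsection{A uniformly convex system without solutions}

The a priori estimates of Section \ref{s:gsm} hold in any Hilbert space. The following result shows that they do not suffice for existence. It is an analogue of the failure of Peano's theorem in infinite dimensions \cite{God75}.

\begin{theorem}\label{t:non}
There are a separable Hilbert space $\cZ$, an equivalent norm $\cR$ on $\cZ$, a uniformly convex functional $\cW\in C^1(\cZ)$ with Lipschitz continuous derivative, and a load $\ell\in W^{1,\infty}(0,1;\cZ)$ with $\ell(0)-\D\cW(0)\in\partial\cR(0)$, such that
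\begin{equation}\label{e:non}
\ell(t)\in\partial\cR(\dot z(t))+\D\cW(z(t)),\qquad z(0)=0,
\end{equation}
has no solution $z\in W^{1,1}(0,T;\cZ)$ for any $T\in(0,1]$.
\end{theorem}

\begin{proof}
Let $\mathcal H$ be the space of square summable sequences, with right shift $\mathsf S$ and first unit vector $e_1$. We use a smooth variant of Kakutani's map \cite{Kak43},
\[
\mathsf K(y)=\frac{(1-|y|^2)e_1+2\,\mathsf Sy}{1+|y|^2}.
\]
It has bounded derivatives, maps $\mathcal H$ into the unit sphere, and equals $\mathsf S$ on that sphere. Hence there is no sequence with $y_k=\mathsf K(y_{k+1})$ for all large $k$, since $y_k$ would be a unit vector in the range of every power of $\mathsf S$. We construct a system whose solutions would produce such a sequence at the times $r_k=2^{-k}$.

\emph{Step 1: One iteration as a convex minimisation.} We first construct a smooth function $g:\mathcal H^2\to\R$ and a constant $C_0\ge1$ with the following properties. The function $g$ is bounded together with its first two derivatives, and $\D^2g\ge-\frac12$. Moreover, the minimiser $\mathsf x(y)$ of $x\mapsto\frac12|x|^2+g(x,y)$ satisfies
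\begin{equation}\label{e:min}
|\mathsf x(y)|\le C_0\ \text{ for all }y,\qquad\mathsf x(y)=\mathsf K(2y)\ \text{ for }|y|\le C_0.
\end{equation}
Let $\chi\in C^\infty(\R;[0,1])$ be equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
g_0(x,y)=\tfrac M2|y|^2-\chi(|x|^2/A^2)\,x\cdot\mathsf K(2y),\qquad g=\chi\big(\epsilon\log(1+|x|^2+|y|^2)\big)\,g_0.
\]
With an absolute constant $C$ we have $|\D_xg_0|+|\D^2_{xy}g_0|\le C$, $|\D^2_{xx}g_0|\le C/A$ and $\D^2_{yy}g_0\ge M-CA$. Choosing first $A>1$ and then $M$ large, we get $\D^2g_0\ge-\frac14$.

The function $g_0$ grows at most quadratically and $\D g_0$ at most linearly. Hence the derivatives of the logarithmic cut-off contribute $O(\epsilon)$ to $\D^2g$ and $O(\epsilon)|x|$ to $\D_xg$. For small $\epsilon$ we obtain $\D^2g\ge-\frac12$ and $|\D_xg|\le C+\frac12|x|$. This gives the first part of \eqref{e:min} with $C_0=\max\{1,2C\}$. We decrease $\epsilon$ until the cut-off equals $1$ near $\{|x|\le1,\,|y|\le C_0\}$. For $|y|\le C_0$ the point $\mathsf K(2y)$ is then critical, and so it is the minimiser.

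\emph{Step 2: The system.} Let $\cZ=\R\times(\R\times\mathcal H)^2$ with elements $z=(\theta,a_1,x_1,a_2,x_2)$, and let
\[
\cR(z)=|\theta|+\max\{|a_1|,|x_1|\}+\max\{|a_2|,|x_2|\}.
\]
The variable $\theta$ will act as a clock, and $a_i$ will lock and release $x_i$. Let $i(k)\in\{1,2\}$ have the parity of $k$, and let $\beta\in C_c^\infty((\frac34,\frac32);[0,1])$ be equal to $1$ on $[\frac78,\frac54]$. Define
\[
G(\theta,x_1,x_2)=\tfrac12|x_1|^2+\tfrac12|x_2|^2+\sum_{k\ge0}\beta\Big(\frac\theta{r_k}\Big)\,r_k^2\,g\Big(\frac{x_{i(k)}}{r_k},\frac{x_{i(k+1)}}{r_k}\Big).
\]
The terms of the series have disjoint supports. The gradient of the series is Lipschitz continuous and bounded by $C_1|\theta|$ for some $C_1>0$, and $G$ is $\frac12$-convex in $(x_1,x_2)$. We fix $N\ge11C_1$ such that $\frac N2\theta^2+G$ is $\frac14$-convex. Then we put $\Gamma=56C_1$, choose $\nu>0$ with $2N\nu+3\Gamma\sqrt\nu\le\Gamma$, and define
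\[
\cW(z)=\tfrac N2\theta^2+\tfrac\nu2(a_1^2+a_2^2)+G,\qquad\ell(t)=\big(1+Nt,\,1+\Gamma B_1(t),\,0,\,1+\Gamma B_2(t),\,0\big).
\]
Here $B_i$ is affine between the points $r_k$, with $B_i(0)=0$, $B_i(r_k)=r_k$ if $i(k)=i$, and $B_i(r_k)=0$ otherwise. Note that $B_i(t)\le t$ and $|(\dot B_1,\dot B_2)|\le3$.

\emph{Step 3: Estimates for a solution.} Suppose that $z$ solves \eqref{e:non}, and let $\rho_i=\nu a_i-\Gamma B_i$. The force $\xi=\ell-\D\cW(z)$ lies in $\partial\cR(0)$, which is the product of $[-1,1]$ and two copies of $\{|\xi_a|+|\xi_x|\le1\}$. The rate $\dot z$ lies in the corresponding normal cone. After decreasing $T$, the components of $\xi$ that belong to $\theta,a_1,a_2$ are positive. The following statements then hold, those involving rates almost everywhere.
\begin{enumerate}
\item[(i)] We have $\dot\theta\ge0$ and $N(t-\theta)\le\partial_\theta G$, with equality where $\dot\theta>0$.
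\item[(ii)] We have $|\D_{x_i}G|\le\rho_i$, and $\dot x_i=0$ where this inequality is strict.
\item[(iii)] We have $\dot a_i\ge|\dot x_i|$, with equality where $\rho_i>0$.
\item[(iv)] Where $\D_{x_i}G\ne0$, the rate $\dot x_i$ is a nonnegative multiple of $-\D_{x_i}G$.
\end{enumerate}
From (i) and $|\partial_\theta G|\le N\theta/11$ we obtain $|\theta-t|\le t/10$. By (iv), $|x_i|$ does not increase where $|x_i|>C_1\theta$. Hence $|x_i|\le C_1\theta$ and
\begin{equation}\label{e:force}
|\D_{x_i}G|\le3C_1t.
\end{equation}
For almost every $t$ the function $s\mapsto\langle\xi(s),\dot z(t)\rangle$ is maximal at $s=t$, so that $\langle\dot\xi,\dot z\rangle=0$. With $x=(x_1,x_2)$ and $a=(a_1,a_2)$ this implies
\[
\tfrac14(\dot\theta^2+|\dot x|^2)+\nu|\dot a|^2\le N\dot\theta+3\Gamma|\dot a|.
\]
Thus $|\dot x|^2\le4N^2+9\Gamma^2/\nu$, and the choice of $\nu$ gives $\nu|\dot x|\le\Gamma$.

\emph{Step 4: The iteration.} Let $k$ be large and $i=i(k)$. We claim that $\rho_i(r_k)=0$. Otherwise let $t'\in[0,r_k)$ be the last zero of $\rho_i$ before $r_k$. By (iii),
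\[
\Gamma(r_k-t')\le\Gamma\big(B_i(r_k)-B_i(t')\big)<\nu\big(a_i(r_k)-a_i(t')\big)=\nu\int_{t'}^{r_k}|\dot x_i|\dd t\le\Gamma(r_k-t'),
\]
which is absurd. So the claim holds, and (ii) gives $\D_{x_i}G=0$ at $t=r_k$.

Since $a_i$ is nondecreasing, for $t\in[\frac98r_k,\frac98r_{k-1}]$ we have
\[
\rho_i(t)\ge\Gamma(r_k-B_i(t))\ge\Gamma r_k/8>3C_1t.
\]
By \eqref{e:force} and (ii), $x_{i(k)}$ is constant on this interval.

Now consider the interval $[r_k,\frac98r_k]$. There $\beta(\theta/r_k)=1$, and $x_{i(k+1)}$ is constant by what we have just shown for $k+1$. By (iv), $G$ does not increase along the solution on this interval. Since $x_{i(k)}(r_k)$ is the strict minimiser of $G$ with respect to $x_{i(k)}$, the component $x_{i(k)}$ is constant here as well. Altogether, $x_{i(k)}$ is constant on $[r_k,r_{k-1}]$.

The vectors $y_k=x_{i(k)}(r_k)/r_k$ therefore satisfy $y_k=\mathsf x(y_{k+1}/2)$ for all large $k$. By \eqref{e:min} this means $y_k=\mathsf K(y_{k+1})$, which is impossible.
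\end{proof}

\subsection{Application to material models}\label{ss:appl}

Let $\Omega$ be a bounded Lipschitz domain, and let $\Gamma_D\subset\partial\Omega$ have positive surface measure. Consider
\[
\cU=\Set{\varepsilon(u)}{u\in H^1(\Omega;\R^d),\ u=0\text{ on }\Gamma_D}.
\]
For $\sigma\in\cU^\perp$ we have $\langle\phi\sigma,\varepsilon(u)\rangle=-\langle\sigma,u\otimes\nabla\phi\rangle$. By Korn's inequality and Rellich's theorem, the map $\varepsilon(u)\mapsto u$ is compact from $\cU$ to $L^2(\Omega)$. This proves \eqref{a:U}. The same argument applies to gradients. Property \eqref{a:U} passes to products and, by taking adjoints, to orthogonal complements. In particular it holds for solenoidal fields.

\emph{Nonlinear hardening and nonlinear elasticity.} Let $z=p\in\bbD$ and $W(e,p)=W_0(e-p)+H(p)$, where $W_0$ and $H$ satisfy \eqref{a:W}. Let $R$ be the support function of an arbitrary closed convex elastic domain containing the origin. Then Theorem \ref{t:convex} provides a quasistatic evolution. This includes smoothed shape-memory potentials in the spirit of \cite{AMS08}, such as $H(p)=c_1\sqrt{\epsilon^2+|p|^2}+c_2|p|^2$ with $c_1,c_2,\epsilon>0$, without a term in $\nabla p$.

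\emph{Ferroelectrics.} Let $e=(\varepsilon(u),D)$ with a solenoidal electric displacement $D$, and let $z$ be the polarisation. Theorem \ref{t:convex} applies to energies of the type considered in \cite{MTi06,KN14} whenever the density satisfies \eqref{a:W}, again without a gradient term. Potentials that become infinite at saturation are not covered.

\emph{A nonconvex example.} In the first model take $W_0(e)=\frac12\bbC e:e$ and $R\ge c|\cdot|$ with $c>0$. Add the energy of a softening foundation, $\cF=\int_\Omega F(u)\dd x$. Here $F\ge0$ is of class $C^2$ with bounded second derivatives and $\D^2F\ge-\beta_0$, where $\beta_0$ lies below the first eigenvalue of the elasticity operator. The reduced energy is nonconvex in general. The left hand side of \eqref{a:G} is bounded from below by the value at $q_1-q_2$ of the quadratic form
\[
\mathcal Q(u,p)=\langle\bbC(\varepsilon(u)-p),\varepsilon(u)-p\rangle+\alpha\norm{p}^2-\beta_0\norm{u}^2.
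\]
Suppose that a sequence with $\norm{(\varepsilon(u_n),p_n)}=1$ satisfies $\mathcal Q(u_n,p_n)+n\norm{p_n}_{L^1}^2\le1/n$. Then $p_n\wto0$, and every weak limit $u$ of $u_n$ satisfies $\mathcal Q(u,0)\le0$. Thus $u=0$, and the first two terms of $\mathcal Q(u_n,p_n)$ tend to zero. This contradicts the normalisation. Hence $\mathcal Q+C\norm{p}_{L^1}^2$ is coercive for some $C$. Since $\norm{p}_{L^1}^2\le C\cR(p)\norm{p}$, assumption \eqref{a:G} holds, and Theorem \ref{t:bv} yields BV-solutions for this model.

\appendix
\section{Two properties of divergence-free fields}

Both statements are standard in perfect plasticity, compare \cite{Tem85}.

\begin{lemma}\label{l:app}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain.
\begin{enumerate}
\item[(a)] There is a linear operator $\mathcal T$, bounded on $L^r(\Omega)$ for all $r\in(1,\infty)$, such that every symmetric $\sigma\in L^2(\Omega)$ with $\Div\sigma=0$ satisfies
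\[
\sigma=\mathcal T\sigma_D+\Big(\frac1{d|\Omega|}\int_\Omega\tr\sigma\dd x\Big)\mathrm{Id}.
\]
\item[(b)] Let $r\in[2,\infty)$ and $\sigma\in C([0,T];L^2(\Omega))\cap L^\infty(0,T;L^r(\Omega))$ with $\Div\sigma=0$ and $|\sigma_D|\le\kappa+1$. Then there are $\sigma^\epsilon\in C([0,T];C^1(\ol\Omega))$ with $|\sigma^\epsilon_D|\le\kappa+1$ such that $\sigma^\epsilon\to\sigma$ and $\Div\sigma^\epsilon\to0$ in $L^r(Q_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Bogovski\u{\i}'s operator $\mathcal B$ is a right inverse of the divergence. It maps the functions in $L^r(\Omega)$ with mean value zero boundedly into $W^{1,r}_0(\Omega;\R^d)$, for all $r\in(1,\infty)$ \cite[Section III.3]{Gal11}. For $\psi\in L^2(\Omega)$ with mean value zero we have
\[
\frac1d\int_\Omega\psi\tr\sigma\dd x=-\int_\Omega\sigma_D:\nabla\mathcal B\psi\dd x.
\]
The claim follows by duality.

(b) Choose a finite smooth partition of unity $(\psi_j)$ on $\ol\Omega$ and vectors $b_j$ such that $B_\epsilon(x+\epsilon b_j)\Subset\Omega$ for all $x\in\ol\Omega\cap\operatorname{supp}\psi_j$ and small $\epsilon$. Let $\sigma_j^\epsilon(t,x)$ be the mollification of $\sigma(t)$ with radius $\epsilon$, evaluated at $x+\epsilon b_j$, and put $\sigma^\epsilon=\sum_j\psi_j\sigma_j^\epsilon$. The bound follows by convexity, and $\sigma^\epsilon\to\sigma$ in $L^r(Q_T)$. Finally, $\Div\sigma^\epsilon=\sum_j\sigma^\epsilon_j\nabla\psi_j\to\sigma\sum_j\nabla\psi_j=0$ in $L^r(Q_T)$.
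\end{proof}

\end{document}
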